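# A FINITE SEWING LEMMA FOR BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

**Abstract** Up to degree $p$, the iterated integrals of Brownian motion can be replaced by those of a random polygon with $p^{2+o(1)}$ sides, and the exponent 2 is optimal. There are also cubature formulas on Wiener space, of every degree and in every dimension, which can be sampled in polynomial time.

## Introduction

Feyel, de La Pradelle and Mokobodzki [4] obtain the integral product, a Trotter formula and the Lyons extension as limits of products over finer and finer subdivisions. A computation has to stop at a finite product. We ask how many factors are needed when the driving path is Brownian and the mean value must be exact to a given order.

Let $e_0,\dots,e_d$ be non-commuting letters, $e_0$ of degree 2 and the others of degree 1, and put $L=e_0+\frac12\sum_{i\ge1}e_i^2$. One looks for an identity

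$$\sum_j\lambda_j\prod_{l=1}^N\exp\Big(t_{jl}\,e_0+\sum_{i\ge1}x_{jl}^i\,e_i\Big)=e^L\quad\text{up to degree }p,\qquad \lambda_j>0,\ t_{jl}>0 .$$

This is a cubature formula on Wiener space, the basic object of the method of Kusuoka [10] and Lyons and Victoir [11]. It gives a Markov scheme of weak order $(p-1)/2$ for stochastic differential equations with smooth data. One step of the scheme solves $N$ autonomous ordinary equations.

Such formulas exist in every degree [11, 8]. Explicit ones are known in low degree: up to 5 in [11], 7 in [3], and 11 for $d=1$ in [6]. The general constructions [7, 8] impose all the moment conditions, whose number is exponential in $p$. To our knowledge, no subexponential bound was known for $N$ or for the cost of drawing one path. High orders can be reached with signed weights [1], but the scheme is then no longer given by a probability. For the deterministic Trotter formula, products of polylogarithmic length were recently found in [13].

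We prove two results.

* For each $d$, the least possible $N$ is $p^{2+o(1)}$, and the least possible bound on the length of the paths is $p^{1+o(1)}$ (Theorems 6 and 11).
* There is a formula of degree $p$ from which a path can be drawn exactly in expected time polynomial in $p$ and $d$, all precomputation included (Theorem 8).

The first section gives a Bernstein inequality for Brownian iterated integrals. It rests on the remark that Brownian scaling turns them into trigonometric polynomials.

The second section proves the finite sewing lemma. This is a polygonal approximation whose *relative* error is small for all functionals of degree $p$ at once.

The third section gives the algorithm, with two applications. The lower bounds follow it.

Three classical ideas are borrowed: Lindeberg's replacement of one factor at a time, the passage from an $L^1$ inequality to positive weights by duality (cf. [12]), and the series method of rejection sampling [2]. Hypercontractivity was used for cubature in [7].

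## I. The Bernstein inequality

Let $T$ be the algebra of real formal series in $e_0,\dots,e_d$, and $T_p$ its quotient by the terms of degree $>p$. A *form of degree $\le p$* is a linear form on $T_p$. The dilation $\delta_c$ multiplies the terms of degree $k$ by $c^k$.

Let $x:[0,\tau]\to\mathbb R^d$ be continuous and of bounded variation, with $x_0=0$. Its *length* is the sum of the total variations of its coordinates. Its signature $u(x)\in T$ is the value at time $\tau$ of the solution of

$$du=u\Big(e_0\,dt+\sum_{i\ge1}e_i\,dx^i\Big),\qquad u_0=I .$$

Concatenation of paths corresponds to multiplication, and $\delta_cu(x)$ is the signature of $t\mapsto c\,x_{t/c^2}$. A *polygon* is a continuous piecewise affine path. Its signature is a product of exponentials, one for each side.

Let $B$ be a standard Brownian motion in $\mathbb R^d$ on $[0,1]$, and put $X=u(B)$ in the Stratonovich sense.

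In both cases the equation reads $du=u(L\,dt+dV)$. For $x$ we have $dV=\sum e_i\,dx^i-\frac12\sum e_i^2\,dt$. For $B$ we have $dV=\sum e_i\,dB^i$ in the Itô sense. On $[0,1]$ this gives

$$u=\sum_{j\ge0}\int_{0<s_1<\dots<s_j<1}e^{s_1L}\,dV_{s_1}\,e^{(s_2-s_1)L}\cdots dV_{s_j}\,e^{(1-s_j)L}.\tag1$$

In particular $\mathbf EX=e^L$.

**1 Definition:** *A cubature formula of degree $p$ is a random path $\gamma$ of bounded variation on $[0,1]$, taking finitely many values, such that $\mathbf E\,u(\gamma)=e^L$ in $T_p$.*

For a form $f$ put $\|f\|=\mathbf E|f(X)|$. If $f$ has degree $\le k$, then by (1) the variable $f(X)$ lies in the sum of the Wiener chaoses of order $\le k$. Hypercontractivity [9, Chapter 5] gives $\|f(X)\|_{L^4}\le3^{k/2}\|f(X)\|_{L^2}$. By Hölder's inequality,

$$\|f(X)\|_{L^2}\le3^k\|f\|.\tag2$$

We shall use scaling in the following form. If the $X_j$ are independent copies of $X$, and the $c_j$ are real numbers of any sign, then

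$$\sum_jc_j^2=1\quad\Longrightarrow\quad\prod_j\delta_{c_j}X_j\ \text{ has the law of }X.\tag3$$

We also use Bernstein's inequality: a trigonometric polynomial $\psi$ of degree $\le p$ with values in a Banach space satisfies $\sup|\psi'|\le p\sup|\psi|$.

For a word $w=i_1\dots i_k$ in the letters $1,\dots,d$ and for $t=(t_0,\dots,t_k)\in\mathbb R_+^{k+1}$, put $|t|=\sum t_j$ and

$$G_w(t)=e^{t_0L}e_{i_1}e^{t_1L}\cdots e_{i_k}e^{t_kL},\qquad f_w(t)=f(G_w(t)).$$

**2 Proposition:** *If $f$ has degree $\le p$, $w$ has $k$ letters and $|t|=1$, then*

$$|f_w(t)|\le(2k)^{k/2}\,\frac{p^k}{k!}\,\|f\|.$$

Proof: The case $k=0$ is clear. For $k\ge1$ take independent copies $X_0,\dots,X_k,X'_1,\dots,X'_k$ of $X$, and let $\sigma_j$ be the sign of the coefficient of $e_{i_j}$ in $X'_j$. Put

$$W_\varphi=\delta_{\sqrt{t_0}\cos\varphi}X_0\ \prod_{j=1}^k\Big(\delta_{k^{-1/2}\sin\varphi}X'_j\cdot\delta_{\sqrt{t_j}\cos\varphi}X_j\Big),\qquad\psi(\varphi)=\mathbf E[\sigma_1\cdots\sigma_k\,f(W_\varphi)].$$

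Then $\psi$ is a trigonometric polynomial of degree $\le p$, and $|\psi|\le\|f\|$ by (3). Since $\mathbf E[\sigma_j\delta_sX'_j]=\sqrt{2/\pi}\,s\,e_{i_j}+O(s^2)$, independence gives

$$\psi(\varphi)=\Big(\frac2{\pi k}\Big)^{k/2}f_w(t)\,\varphi^k+O(\varphi^{k+1}).$$

It remains to use $|\psi^{(k)}(0)|\le p^k\|f\|$. ∎

**3 Corollary:** *There is an absolute constant $C$ such that, for every form $g$ of degree $\le k$ with $k\ge1$, and every path $x$ on $[0,1]$ of length $\le\ell$,*

$$|g(u(x))|\le C^k(\ell+d)^k\,k!\,\|g\|.$$

Proof: The $j$-th term of (1) is an integral of elements $G_w(t)$, with $|t|=1$ and at least $j$ letters in $w$, against a measure of total variation $\le(\ell+d)^j/j!$. The form $g$ vanishes on $G_w(t)$ if $w$ has more than $k$ letters. Otherwise Proposition 2 gives $|g_w(t)|\le(2k)^{k/2}e^k\|g\|$. We sum over $j\le k$ and use $k^{k/2}\le e^kk!$. ∎

## II. The finite sewing lemma

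The starting point is a statement in a fixed degree, with no control of the dependence on that degree. It is proved in the appendix.

**4 Proposition:** *Let $J\ge2$ and $s\ge1$. There is a constant $C=C(d,J,s)$ with the following property. For every $\ell\ge1$ there is a polygon $\gamma$ on $[0,1]$, depending measurably on $B$, with at most $\ell$ sides and length at most $\ell$, such that*

$$\mathbf P\big(u(\gamma)\ne u(B)\text{ in }T_J\big)\le C\ell^{-s}.$$

We now sew small copies of this polygon together.

**5 Theorem:** *Let $d\ge1$ and $0<\varepsilon\le1$. For every large enough $p$ there is a polygon $\Gamma$ on $[0,1]$, depending measurably on $B$, with at most $p^{2+\varepsilon}$ sides and length at most $p^{1+\varepsilon}$, such that*

$$\mathbf E\,|f(u(\Gamma))-f(u(B))|\le\frac1p\,\mathbf E\,|f(u(B))|$$

*for every form $f$ of degree $\le p$.*

Proof: The constants below depend only on $d$ and $\varepsilon$. Put $\beta=\varepsilon/6$ and $n=\lceil p^{2+4\beta}\rceil$. Apply Proposition 4 with $J=\lceil10/\beta\rceil$, $s=20/\beta$ and $\ell=p^\beta$, and put $Y=u(\gamma)$. For every form $g$ of degree $\le k$, with $k\ge1$, we have

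$$\mathbf E|g(X)-g(Y)|\le\omega_k\,(Cp^\beta)^k\,k!\,\|g\|,\qquad\omega_k=\begin{cases}p^{-10}&\text{if }k\le J,\\1&\text{if }k>J.\end{cases}\tag4$$

For $k>J$ this follows from Corollary 3. For $k\le J$ the difference vanishes outside an event of probability $\le Cp^{-20}$, and we use in addition the Cauchy–Schwarz inequality and (2).

Let $(X_j,Y_j)$ be independent copies of $(X,Y)$. Call *hybrid* a finite product $\prod_j\delta_{c_j}Z_j$ such that:

* $\sum c_j^2=1$, and each $Z_j$ is either $X_j$ or $Y_j$, the choice being deterministic;
* $Z_j=Y_j$ for at most $n$ indices, and $c_j^2\le1/n$ for these indices.

Fix $f$ of degree $\le p$, and let $K$ be the supremum of $\mathbf E|f(H)|$ over all hybrids $H$. It is finite, because by (3) consecutive Brownian factors can be merged, which leaves at most $2n+1$ factors.

*Replacing one factor.* Consider a hybrid $U\cdot\delta_cY\cdot U'$, where $(U,U')$ is independent of $(X,Y)$. Write $c=\sin\varphi_0$ with $|\varphi_0|\le2/\sqrt n$. For $z\in T_p$ put

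$$\psi(\varphi,z)=f\big(\delta_{\cos\varphi/\cos\varphi_0}U\cdot\delta_{\sin\varphi}z\cdot\delta_{\cos\varphi/\cos\varphi_0}U'\big).$$

Then $\psi(\cdot,X)$ is a trigonometric polynomial of degree $\le p$ with values in $L^1$. Let $K'$ be the supremum of its norm.

If $|\sin\varphi|\ge|c|$, the factors of $U$ and $U'$ are not enlarged, and the squares of all the scales still add up to 1. The argument of $f$ in $\psi(\varphi,X)$ is then a hybrid, so that $\mathbf E|\psi(\varphi,X)|\le K$. Every angle lies within $|\varphi_0|$ of such an angle. Bernstein's inequality gives $K'\le K+p|\varphi_0|K'$, hence $K'\le2K$ for large $p$.

Now take the Taylor expansion $\psi(\varphi,z)=\sum_{k\ge0}\varphi^kg_k(z)$. Each $g_k$ is a form which depends only on $(U,U')$. It has degree $\le k$, since the part of degree $j$ of $\delta_{\sin\varphi}z$ is $O(\varphi^j)$. In particular $g_0(X)=g_0(Y)$. By Bernstein's inequality again,

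$$\mathbf E|g_k(X)|\le2K\,p^k/k! .$$

Apply (4) conditionally on $(U,U')$, and put $\theta=Cp^{1+\beta}|\varphi_0|\le2Cp^{-\beta}$. For large $p$ we obtain

$$\mathbf E\big|f(U\cdot\delta_cY\cdot U')-f(U\cdot\delta_cX\cdot U')\big|\le2K\sum_{k\ge1}\omega_k\theta^k\le C'Kp^{-10}.\tag5$$

*Replacing all factors.* Let $H$ be a hybrid, and let $H^0$ be the product in which every $Y_j$ is replaced by $X_j$. We pass from $H$ to $H^0$ by at most $n$ replacements, and each intermediate product is a hybrid. By (5), for large $p$,

$$\mathbf E|f(H)-f(H^0)|\le nC'Kp^{-10}\le\frac K{2p}.$$

By (3), $H^0$ has the law of $X$. Hence $K\le\|f\|+K/2p$, so that $K\le2\|f\|$ and $\mathbf E|f(H)-f(H^0)|\le\|f\|/p$.

Finally, cut $[0,1]$ into $n$ equal intervals, apply Proposition 4 to each rescaled piece of $B$, and concatenate. The resulting polygon $\Gamma$ has at most $np^\beta$ sides and length at most $\sqrt n\,p^\beta$. Its signature is a hybrid $H$ with $H^0=u(B)$. ∎

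**6 Theorem:** *Let $d\ge1$ and $0<\varepsilon\le1$. For every large enough $p$ there is a cubature formula of degree $p$ made of at most $\dim T_p$ polygons, each with at most $p^{2+\varepsilon}$ sides and length at most $p^{1+\varepsilon}$.*

Proof: Put $H=u(\Gamma)$. Theorem 5 gives $\mathbf E|f(H)|\ge(1-1/p)\|f\|$, and therefore

$$|\mathbf Ef(X)-\mathbf Ef(H)|\le\frac1{p-1}\,\mathbf E|f(H)|.$$

Thus $f(H)\mapsto\mathbf Ef(X)-\mathbf Ef(H)$ is a well defined linear functional of norm $\le1/(p-1)$ on a subspace of $L^1$. By the Hahn–Banach theorem there is a random variable $\rho$ such that $|\rho-1|\le1/(p-1)$ and $\mathbf E[\rho H]=e^L$ in $T_p$.

The term of degree 0 shows that $\rho$ is a probability density. In finite dimension, the barycentre of a probability lies in the convex hull of any set which carries it. Carathéodory's theorem then selects the polygons. ∎

**7 Remarks:** a) The proof shows that the positive weights can be taken uniformly close to 1 before the selection.

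b) The number of paths is always exponential in $p$. Indeed the square of a form of degree $\le p/2$ acts on signatures as a form of degree $\le p$. So if such a form vanishes on all the paths, then $f(X)=0$ almost surely, while the variables $f(X)$ span a space of exponential dimension. One cannot list the paths in polynomial time, but one can hope to draw one.

## III. Sampling in polynomial time

We count operations on real numbers, with access to uniform random numbers and to the one-dimensional Gauss–Hermite law with $p+1$ nodes. This law has the same moments as the standard Gaussian up to order $2p+1$. Its nodes lie in $[-2\sqrt p,2\sqrt p]$.

**8 Theorem:** *There is an absolute constant $C$ such that, for all $p\ge2$ and $d\ge1$, there is a cubature formula of degree $p$ whose paths are polygons with number of sides and length at most $(pd)^C$. An algorithm with input $(p,d)$ draws a path exactly from this formula in an expected number of operations at most $(pd)^C$.*

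Proof: We take the Gaussian polygon with $n$ equal sides, grouped into $m=8p^4$ blocks of $r$ sides, and we correct its law by a polynomial in the increments of the blocks. A parameter $\Lambda\ge p$ is fixed in step 5. We let $n=mr$ be the least multiple of $m$ above $C_1d^4\Lambda^4$, where $C_1$ is a large absolute constant, and we put $h=1/n$.

*Step 1: a norm.* The monomials in $L,e_1,\dots,e_d$ of degree $\le p$ form a basis of $T_p$. The *rank* of such a monomial is its number of letters other than $L$. Write $a^{(k)}$ for the part of rank $k$ of $a\in T_p$.

As $f$ varies, the $f_w$ for the words with $k$ letters are arbitrary polynomials in $t_0,\dots,t_k$ of degree $\le\lfloor(p-k)/2\rfloor$. Let $M_k(f)$ be the supremum of $|f_w(t)|$ over these words and over the simplex $\{t\ge0,\ |t|\le1\}$. Put

$$|a|_k=\sup\{|f(a^{(k)})|:M_k(f)\le1\},\qquad\mathcal N(a)=\sum_k\Lambda^k|a|_k .$$

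A polynomial $g$ of degree $\le p/2$ satisfies on this simplex

$$\sup|\partial g/\partial t_j|\le p^2\sup|g|.\tag6$$

To see this, apply Markov's inequality on the two segments which join $t$ to the $j$-th unit vector and to the origin, and subtract.

A product of letters $L$, letters $e_i$ and factors $e^{sL}$ is a partial derivative of some $G_w$, with one derivative for each letter $L$. Since $p^2\le\Lambda^2$, inequality (6) gives the following.

(A) *Take a product, in any order, of factors $e^{sL}$ with $s\ge0$ and total time $\le1$, and of letters $L,e_1,\dots,e_d$ with total degree $j$. Then its norm $\mathcal N$ is at most $\Lambda^j$.*

*Step 2: cells.* A *cell* $\alpha$ of size $|\alpha|=k\le p$ consists of integers $1\le b_1<\dots<b_k\le m$ and a word $w=i_1\dots i_k$. Let $a_\alpha$ be the mean of

$$G_w(s_1,s_2-s_1,\dots,1-s_k)$$

when the $s_j$ are independent and uniform in $[(b_j-1)/m,b_j/m]$. Thus $a_\emptyset=e^L$. Let $\mathcal U_k$ be the span of the $G_w(t)$ with $k$ letters and $|t|=1$.

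(B) *Every $a\in\mathcal U_k$ can be written $\sum_{|\alpha|=k}c_\alpha a_\alpha$ with $\sum|c_\alpha|\le2|a|_k$.*

By duality it suffices to prove $|f(a)|\le2|a|_k\max_{|\alpha|=k}|f(a_\alpha)|$ for every $f$. Replace each $f_w$ by the homogeneous polynomial of degree $\lfloor(p-k)/2\rfloor$ which has the same values on $|t|=1$. This changes neither $f(a)$ nor the $f(a_\alpha)$.

The supremum $M_k(f)$ is now attained at some $w$ and some $t$ with $|t|=1$. Put $s_j=t_0+\dots+t_{j-1}$ and $b_j=\lfloor(m-k)s_j\rfloor+j$. This defines a cell $\alpha$. Each point $s'$ of the cell satisfies $|s'_j-s_j|\le(k+1)/m$, so the corresponding $t'$ satisfies $\sum|t'_j-t_j|\le4p^2/m$. By (6), $|f_w(t')-f_w(t)|\le M_k(f)/2$. Hence $M_k(f)\le2|f(a_\alpha)|$, which proves (B).

*Step 3: the Gaussian polygon.* Let $\gamma$ have increments $\sqrt h\,\xi_1,\dots,\sqrt h\,\xi_n$, where the $\xi_l$ are independent standard Gaussian vectors. Let $Z_b=r^{-1/2}\sum\xi_l$, the sum being over the $b$-th block. For a cell $\alpha$ of size $k$ put

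$$Z^\alpha=m^{k/2}Z_{b_1}^{i_1}\cdots Z_{b_k}^{i_k},\qquad\tilde a_\alpha=\mathbf E[Z^\alpha u(\gamma)].$$

By (1), $\tilde a_\alpha^{(j)}\in\mathcal U_j$ for every $j$.

(C) *The difference $\tilde a_\alpha-a_\alpha$ has only terms of rank $>|\alpha|$, and $\mathcal N(\tilde a_\alpha-a_\alpha)\le\Lambda^{|\alpha|}/4$.*

To prove this, let $R=\exp(he_0+\sqrt h\sum_i\xi^ie_i)$ be the signature of one side, and put

$$P=\mathbf ER,\qquad P_i=h^{-1/2}\,\mathbf E[\xi^iR],\qquad P^0=e^{hL},\qquad P_i^0=\int_0^1e^{shL}e_i\,e^{(1-s)hL}\,ds .$$

The part of lowest rank of $P$ is $P^0$, and that of $P_i$ is $P_i^0$.

By independence, $\tilde a_\alpha$ is an average of products of $n$ factors. One side is chosen uniformly in each block $b_j$ and carries $P_{i_j}$, and the other sides carry $P$. The same average with $P^0$ and $P_i^0$ is $a_\alpha$. This gives the assertion on ranks.

Let $[a]$ be the sum of the moduli of the coefficients of $a$ in the basis of step 1, a monomial of degree $j$ having weight $\Lambda^j$. This is an algebra norm. Put $\sigma=d\Lambda\sqrt h\le1/2$. Then

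$$[he_0]\le2\sigma^2,\qquad\Big[\sqrt h\sum_i\xi^ie_i\Big]=\sigma\cdot\frac1d\sum_i|\xi^i| .$$

The exponential moments of $\frac1d\sum|\xi^i|$ are bounded independently of $d$, by convexity. So the parts of degree $j$ of $P$, $P^0$, $\sqrt hP_i$ and $\sqrt hP_i^0$ have norm $\le C\sigma^j$, with $C$ absolute. Now $P-P^0$ starts in degree 4, and $P_i-P_i^0$ starts in degree 3. Therefore

$$[P-P^0]\le C\sigma^4,\qquad[P_i-P_i^0]\le C\Lambda\,d\sigma^2 .$$

We expand the products and use (A):

$$\mathcal N(\tilde a_\alpha-a_\alpha)\le\Lambda^k\big((1+C\sigma^4)^n(1+Cd\sigma^2)^k-1\big).$$

Both $n\sigma^4$ and $kd\sigma^2$ are at most $d^4\Lambda^4/n\le1/C_1$. This proves (C) when $C_1$ is large.

*Step 4: the correction.* Put $c_\emptyset=1$. For $k=1,\dots,p$ in turn, choose the $c_\alpha$ with $|\alpha|=k$ so as to minimize $\sum|c_\alpha|$ under the constraint

$$\sum_{|\alpha|=k}c_\alpha a_\alpha=-\sum_{|\alpha|<k}c_\alpha(\tilde a_\alpha-a_\alpha)^{(k)}.\tag7$$

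This is possible by (B). By (C) we get $\sum_\alpha c_\alpha\tilde a_\alpha=e^L$, rank by rank. Moreover (B) and (C) give

$$\Sigma:=\sum_{\alpha\ne\emptyset}\Lambda^{|\alpha|}|c_\alpha|\le2\sum_\alpha|c_\alpha|\,\mathcal N(\tilde a_\alpha-a_\alpha)\le\frac{1+\Sigma}2,$$

so that $\Sigma\le1$. With $\rho_k=\sum_{|\alpha|=k}c_\alpha Z^\alpha$ and $\rho=\sum_{k=0}^p\rho_k$, we have

$$\mathbf E[\rho\,u(\gamma)]=e^L\quad\text{in }T_p.\tag8$$

In the $b$-th block we may write $\xi_l=r^{-1/2}Z_b+\zeta_l-\bar\zeta_b$. Here the $Z_b$ and the $\zeta_l$ are independent standard Gaussian vectors, and $\bar\zeta_b$ is the mean of the $\zeta_l$ over the block. In $T_p$, the product $\rho\,u(\gamma)$ has degree $\le p+1$ in each coordinate of these vectors.

Hence (8) remains true when all these coordinates are given the Gauss–Hermite law, as we now assume. Then $\gamma$ takes finitely many values, its length is at most $6d\sqrt{pn}$, and

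$$|\rho_k|\le(2\sqrt{mp}/\Lambda)^k.\tag9$$

*Step 5: the cost.* The coefficients with $|\alpha|\le k$ are computed modulo the terms of rank $>k$. For $k\ge1$ this quotient algebra has dimension $(pd)^{O(k)}$, and there are $(pd)^{O(k)}$ cells of size $\le k$. In the quotient, $R$ is a polynomial of degree $\le k$ in $\xi$. So $P$, the $P_i$ and the $\tilde a_\alpha$ are obtained in $n^{O(1)}(pd)^{O(k)}$ operations. Their coefficients are rational, of size polynomial in $p$ and $\log n$.

Each problem (7) is a rational linear program, and an optimal basic solution is found in polynomial time by a fixed deterministic method [14]. The sizes remain under control: $|c_\alpha|\le1$, and each stage multiplies the common denominator only by a minor of the data and by their denominators.

There is therefore an absolute constant $C_0$ such that $\rho_1,\dots,\rho_k$ can be evaluated from scratch in $n^{C_0}D^k$ operations, where $D=(pd)^{C_0}$. The number $D$ does not depend on $\Lambda$. We now choose

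$$\Lambda=8D\sqrt{mp}.$$

Then $n$ is polynomial in $p$ and $d$, and (9) gives $|\rho_k|\le(4D)^{-k}$. In particular $|\rho-1|\le1/3$. By (8), the law of $\gamma$ weighted by $\rho$ is a cubature formula.

To sample it, draw $\gamma$ and a uniform number $v\in[0,2]$, and accept $\gamma$ if $v<\rho$. The probability of acceptance is $1/2$. To decide, compute $\rho_1,\rho_2,\dots$ one after the other. The term $\rho_k$ is needed only if

$$\Big|v-\sum_{j<k}\rho_j\Big|\le2(4D)^{-k},$$

which has probability at most $2(4D)^{-k}$. The expected cost of a decision is thus at most $\sum_{k\ge1}2(4D)^{-k}n^{C_0}D^k\le n^{C_0}$. ∎

**9 Example:** *A Trotter formula with positive weights*

Let $A_0,\dots,A_d$ have norm $\le1$ in a complex Banach algebra with unit, and put $A=A_0+\frac12\sum A_i^2$. Convex combinations of products of the semigroups generated by the summands, taken at positive times, cannot in general exceed order 2 [15]. We use exponentials of linear combinations of the $A_i$ instead.

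Take the formula of Theorem 8, and let $\ell\ge d+1$ be an integer bounding the lengths. Let $F(c)$ be the mean of the product over the sides

$$\prod\exp\Big(c^2\Delta t\,A_0+c\sum_i\Delta\gamma^iA_i\Big).$$

The entire function $F(c)-e^{c^2A}$ vanishes to order $p+1$ at 0, and it is bounded by $2e^2$ for $|c|\le1/\ell$. By the Schwarz lemma its norm at $c=1/2\ell$ is at most $e^22^{-p}$. Hence

$$\big|F(1/2\ell)^{4\ell^2}-e^A\big|\le e^{1+d/2}\big((1+e^22^{-p})^{4\ell^2}-1\big).$$

It follows that $e^A$ is, within $\eta$, the mean of a random product of exponentials whose number and sampling cost are polynomial in $d$ and $\log(1/\eta)$.

**10 Example:** *Diffusions*

Let $V_0,\dots,V_d$ be smooth vector fields on a compact manifold, and let $P_t$ be the semigroup generated by $V_0+\frac12\sum V_i^2$. Suppose that a smooth function $\phi$ satisfies a Gevrey bound

$$\|V_{i_1}\cdots V_{i_j}P_t\phi\|_\infty\le(Mk)^{\nu k}$$

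for $t\le1$ and for every word in $0,\dots,d$ of degree $k\ge1$.

Let $Q_\tau$ be the Markov operator obtained by solving the ordinary equation along a path of Theorem 8, rescaled to duration $\tau$. The Taylor expansions of $Q_\tau$ and $P_\tau$ agree up to degree $p$, and their remainders involve only words of degree $p+1$ or $p+2$. Bounding each iterated integral by the product of the variations, we get

$$\|(Q_\tau-P_\tau)P_t\phi\|_\infty\le2\sum_{k=p+1}^{p+2}\big(\sqrt\tau\,(\ell+1)(Mk)^\nu\big)^k .$$

Choose the integer $1/\tau$ just large enough for the brackets to be at most $1/2$. Since $Q_\tau$ is a contraction, $\|Q_\tau^{1/\tau}\phi-P_1\phi\|_\infty\le2^{1-p}/\tau$. For fixed $\nu$, a bias $\eta$ is thus reached with a number of autonomous flows polynomial in $d$, $M$ and $\log(1/\eta)$.

## Lower bounds

We now show that both exponents in Theorem 6 are optimal, even on average over the paths.

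**11 Theorem:** *There is an absolute constant $c>0$ such that every cubature formula of degree $p\ge18$ has mean length at least $cp$. If its paths are polygons, their mean number of sides is at least $cp^2$.*

Proof: Let $x$ be the first coordinate of the path. For $a<t<b$ put

$$\Delta=(b-t)(x_t-x_a)-(t-a)(x_b-x_t).$$

Let $q$ be the largest odd integer with $18q\le p$. Define a polynomial $K$ of degree $9(q-1)$ by

$$K(\sin^2\theta)=\Big(\frac{\sin q\theta}{q\sin\theta}\Big)^{18}.$$

On $[0,1]$ we have $0\le K(\tau)\le\min(1,(q^2\tau)^{-9})$, and $K(\tau)\ge(2/\pi)^{18}$ for $\tau\le q^{-2}$. Hence, for $0\le j\le7$, both $\int_0^1K\tau^jd\tau$ and $\int_0^1K(1-\tau)\tau^jd\tau$ are comparable to $q^{-2j-2}$.

Let $\mu$ be the positive measure $K(b-a)\,da\,dt\,db$ on $\{0<a<t<b<1\}$. Products of coordinates of the signature are linear combinations of such coordinates, with degrees adding, and an integration in time adds 2 to the degree. So for $j\le4$ the integral $\int\Delta^jd\mu$ is a form in the signature of degree at most $18(q-1)+3j+6\le p$. Its mean is the same for the cubature formula and for $B$.

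For $B$, the variable $\Delta$ is centred Gaussian with variance $(t-a)(b-t)(b-a)$. For the cubature formula we therefore have

$$\mathbf E\!\int\!\Delta^2d\mu=\frac16\int_0^1K(1-\tau)\tau^4d\tau\ge cq^{-10},\qquad\mathbf E\!\int\!\Delta^4d\mu=\frac1{10}\int_0^1K(1-\tau)\tau^7d\tau\le Cq^{-16}.$$

For a polygon with $N$ sides, $\Delta=0$ unless $]a,b[$ contains a vertex. Thus

$$\mu(\Delta\ne0)\le N\int_0^1K\tau^2d\tau\le CNq^{-6}.$$

The Cauchy–Schwarz inequality gives $q^{-20}\le C\,\mathbf EN\cdot q^{-6}q^{-16}$, that is $\mathbf EN\ge cq^2$.

For a path of length $\ell$, $|\Delta|$ is at most $b-a$ times the variation of $x$ on $[a,b]$. Thus

$$\int|\Delta|\,d\mu\le\ell\int_0^1K\tau^3d\tau\le C\ell q^{-8}.$$

On the other hand, Hölder's inequality gives

$$\mathbf E\!\int\!|\Delta|\,d\mu\ge\Big(\mathbf E\!\int\!\Delta^2d\mu\Big)^{3/2}\Big(\mathbf E\!\int\!\Delta^4d\mu\Big)^{-1/2}\ge cq^{-7}.$$

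Hence $\mathbf E\ell\ge cq$. ∎

**12 Remarks:** a) The exponents of Theorem 5 are optimal too, since that theorem implies Theorem 6.

b) Theorem 11 uses the time coordinate, which runs forward as in [11]. It says nothing about formulas which match only the words without $e_0$.

c) We have not removed the factor $p^{o(1)}$ between the two bounds. The exponent $C$ of Theorem 8 is large, and we do not know whether a formula with $p^{2+o(1)}$ sides can be sampled in polynomial time.

## Appendix: matching in a fixed degree

We prove Proposition 4. All computations take place in $T_J$, with a fixed algebra norm. We use two standard facts about Brownian rough paths [5, Chapter 13].

* The variable $X$ falls with positive probability in every neighbourhood of the signature of any polygon on $[0,1]$ (the support theorem).
* If $X'$ is the signature of the interpolation of $B$ on $r$ equal steps, then $\|X-X'\|_{L^q}\le C_qr^{-a}$ for every finite $q$, with $a>0$ independent of $q$.

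Let $\mathfrak n$ be the ideal generated by $e_1,\dots,e_d$ in the Lie algebra generated by all the letters, and put $\mathcal G_\tau=\exp(\tau e_0+\mathfrak n)$. Then $\mathcal G_\tau\mathcal G_{\tau'}=\mathcal G_{\tau+\tau'}$, and signatures of duration $\tau$ lie in $\mathcal G_\tau$.

*An open set of polygonal signatures.* This is the accessibility argument of control theory [16]. For a polygon $x$ of any duration, let $\mathfrak v(x)\subset\mathfrak n$ be the span of the $u_te_iu_t^{-1}$ with $i\ge1$. Choose $x$ so that this space has maximal dimension.

Extending $x$ by a polygon $x'$ does not enlarge the space. So $u(x)^{-1}\mathfrak v(x)u(x)$ contains every $u(x')e_iu(x')^{-1}$. Differentiate at 0 with respect to the durations of the sides of $x'$. We find that it contains all the brackets $[z_1,[\dots,[z_j,e_i]]]$ with $z_l\in e_0+\operatorname{span}(e_1,\dots,e_d)$. These span $\mathfrak n$, and hence $\mathfrak v(x)=\mathfrak n$. By scaling we may assume that $x$ has duration 1.

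The derivative of $u$ at $x$ in the direction of a polygon $y$ is

$$\Big(\sum_i\int_0^1u_te_iu_t^{-1}\,dy_t^i\Big)u(x).$$

These vectors fill the tangent space $\mathfrak n\,u(x)$ of $\mathcal G_1$. By the inverse function theorem there is $\eta>0$ such that each $g\in\mathcal G_1$ with $|g-u(x)|<2\eta$ is the signature of a polygon $x_g$. This polygon depends continuously on $g$, and its number of sides and its length are bounded.

*The construction.* Cut $[0,1]$ into $b\ge2$ equal blocks, so that $X=\delta_{1/\sqrt b}(X_1\cdots X_b)$ with independent copies $X_j$ of $X$. Let $X'_j$ be the signature of the interpolation of the $j$-th rescaled block on $r$ equal steps.

For every $q$, the following properties hold outside an event of probability $\le C_qb^{-q}$, uniformly in $r$.

* Some index $l$ satisfies $|X_l-u(x)|<\eta$. This follows from the support theorem and independence.
* For all $j$ we have $|X_j|\le b$, $|X'_j|\le b$ and $|X_j-X'_j|\le br^{-a}$, and the $j$-th interpolation has length $\le br$. This follows from Markov's inequality with high moments.

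Take the first such index $l$, and put

$$g=(X'_1\cdots X'_{l-1})^{-1}\,X_1\cdots X_b\,(X'_{l+1}\cdots X'_b)^{-1}\in\mathcal G_1 .$$

All the factors have constant term $I$, and a product of more than $J$ elements without constant term vanishes in $T_J$. So any product of at most $2b$ of these factors or their inverses is bounded by a fixed power of $b$. By telescoping, $|g-X_l|\le b^{\kappa_0}r^{-a}$, with $\kappa_0=\kappa_0(d,J)$. We take for $r$ a fixed power of $b$, large enough for this to be less than $\eta$.

Now use $x_g$ on the $l$-th block and the interpolations on the other blocks, and rescale to $[0,1]$. The resulting polygon $\gamma$ satisfies $u(\gamma)=X$ in $T_J$. On the exceptional event put $\gamma=0$.

The number of sides and the length of $\gamma$ are at most $b^\kappa$, where $\kappa=\kappa(d,J)$ does not depend on $q$. It remains to take $b=\lfloor\ell^{1/\kappa}\rfloor$ and $q=\kappa s$. If $\ell<2^\kappa$, take $\gamma=0$ and enlarge the constant. ∎

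## References

[1] A. Alfonsi, V. Bally. *A generic construction for high order approximation schemes of semigroups using random grids.* Numer. Math. 148, 743–793, (2021).

[2] L. Devroye. *Non-Uniform Random Variate Generation.* Springer, (1986).

[3] E. Ferrucci, T. Herschell, C. Litterer, T. Lyons. *High-degree cubature on Wiener space through unshuffle expansions.* Preprint, (2024).

[4] D. Feyel, A. de La Pradelle, G. Mokobodzki. *A non-commutative sewing lemma.* Electron. Commun. Probab. 13, 24–34, (2008).

[5] P. Friz, N. Victoir. *Multidimensional Stochastic Processes as Rough Paths.* Cambridge University Press, (2010).

[6] L.G. Gyurkó, T. Lyons. *Efficient and practical implementations of cubature on Wiener space.* Stochastic Analysis 2010, 73–111, Springer, (2011).

[7] S. Hayakawa, H. Oberhauser, T. Lyons. *Hypercontractivity meets random convex hulls: analysis of randomized multivariate cubatures.* Proc. R. Soc. A 479, (2023).

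[8] S. Hayakawa, K. Tanaka. *Monte Carlo construction of cubature on Wiener space.* Japan J. Indust. Appl. Math. 39, 543–571, (2022).

[9] S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press, (1997).

[10] S. Kusuoka. *Approximation of expectation of diffusion processes based on Lie algebra and Malliavin calculus.* Adv. Math. Econ. 6, 69–83, (2004).

[11] T. Lyons, N. Victoir. *Cubature on Wiener space.* Proc. R. Soc. Lond. A 460, 169–198, (2004).

[12] H.N. Mhaskar, F.J. Narcowich, J.D. Ward. *Spherical Marcinkiewicz–Zygmund inequalities and positive quadrature.* Math. Comp. 70, 1113–1130, (2001).

[13] K. Murota, J.W. Dai, B. Koczor. *Product formulae with exponentially improved overhead.* arXiv:2611.37887, (2026).

[14] A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, (1986).

[15] Q. Sheng. *Solving linear partial differential equations by exponential splitting.* IMA J. Numer. Anal. 9, 199–212, (1989).

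[16] H.J. Sussmann, V. Jurdjevic. *Controllability of nonlinear systems.* J. Differential Equations 12, 95–116, (1972).
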